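\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\isom}{\cong}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

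\title{The isomorphism problem for Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Bott-Samelson varieties up to isomorphism, for arbitrary words in arbitrary Kac-Moody groups.  A complete invariant is given by a combinatorial diagram read off from the word, or equivalently by the integral cohomology ring together with the nef cone.  In types $A$, $D$, and $E$, we show that the ring alone suffices, so homeomorphic Bott-Samelson varieties of these types are isomorphic.  We also determine the group of components of the automorphism group, and its reductive part up to isogeny.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Many varieties arising in Lie theory are constructed from discrete data, and a basic problem is to decide how much of the data the variety remembers.  The answer is rarely ``all of it'': the same Hirzebruch surface appears as a Schubert variety for many different groups.  For Schubert varieties in complete flag varieties, the problem was solved by Richmond and Slofstra \cite{rs}.  They showed that the isomorphism class records the Weyl group element together with certain entries of the Cartan matrix, and that the same information is carried by the cohomology ring with its Schubert basis.  For some families the ring alone is enough, as Develin, Martin, and Reiner had found for a class of smooth Schubert varieties in type $A$ \cite{dmr}.

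Less is known about Bott-Samelson varieties.  These towers of $\PP^1$-bundles are attached to words in the simple reflections, and reduced words give the standard desingularizations of Schubert varieties \cite{demazure}.  Chary, Kannan, and Parameswaran studied their connected automorphism groups for reduced words in finite type, and deduced that two reduced words for one element can give non-isomorphic varieties \cite{ckp}.  When no letter is repeated, one obtains the toric Schubert varieties.  These were classified by Lee, Masuda, and Park, who also proved that they are distinguished by their cohomology rings in simply laced types \cite{lmp}.  Isomorphisms among the toric degenerations of Grossberg and Karshon \cite{gk} are studied in \cite{jkl}.  As far as we know, the classification of Bott-Samelson varieties themselves has remained open, even for reduced words in type $A$.  The purpose of this article is to carry it out for all words and all Kac-Moody groups.

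Here is the notation needed for the statements; details are in \S\ref{s.prelim}.  Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$.  Elements of $I$ are {\em letters}, and two distinct letters are {\em adjacent} if $a_{ij}\neq0$.  A word $\bi=(i_1,\ldots,i_d)$ determines a complex Bott-Samelson variety $X(\bi)$ of dimension $d$, whose nef cone is spanned by a basis $h_1,\ldots,h_d$ of $H^2(X(\bi),\Z)$.  For a position $k$ and a letter $j$, let $k[j]$ be the last position before $k$ which carries $j$, or $0$ if there is none.  With the convention $h_0=0$, define
\[
  c_k = \sum_{j\neq i_k} -a_{j\,i_k}\, h_{k[j]} = \sum_{l=1}^{d} c_{lk}\,h_l .
\]
Two positions belong to the same {\em run} if they carry the same letter and no adjacent letter occurs between them.  Let $b(k)$ be the last position which carries $i_k$ and comes before the run of $k$, or $0$ if there is none.  The {\em diagram} $\Gamma(\bi)$ is the set $\{1,\ldots,d\}$, with its ordering forgotten, equipped with the integers $c_{lk}$ and the function $b$.  Thus an isomorphism of diagrams is a bijection $\sigma$ such that $c'_{\sigma(l)\sigma(k)}=c_{lk}$ and $b'(\sigma(k))=\sigma(b(k))$, where $\sigma(0)=0$.

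\begin{theorem}\label{t.main}
Let $X=X(\bi)$ and $X'=X(\bi')$ be Bott-Samelson varieties, for any two generalized Cartan matrices.  The following are equivalent:
\begin{enumerate}
\item the varieties $X$ and $X'$ are isomorphic;
\item there is an isomorphism of graded rings $H^*(X,\Z)\to H^*(X',\Z)$ which identifies the nef cones;
\item the diagrams $\Gamma(\bi)$ and $\Gamma(\bi')$ are isomorphic.
\end{enumerate}
Moreover, every ring isomorphism as in \textup{(2)} is induced by an isomorphism of varieties.
\end{theorem}

For reduced words, the theorem says that the variety remembers exactly the commutation class of the word, up to renaming letters, and the entries $a_{ij}$ for which $i$ occurs before $j$ (Corollary~\ref{c.reduced}).  Non-reduced words produce further coincidences.  For instance, $X(1,2,2)$ in type $A_2$ is isomorphic to $X(2,1,3)$ in type $A_3$.

The nef cone cannot be dropped from (2), since both $\PP^1\times\PP^1$ and the Hirzebruch surface $\mathbb{F}_2$ are Bott-Samelson varieties.  Our second result is that it can be dropped in simply laced finite type.

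\begin{theorem}\label{t.rigid}
Let $X$ and $X'$ be Bott-Samelson varieties for arbitrary words in simply laced semisimple groups.  If $H^*(X,\Z)$ and $H^*(X',\Z)$ are isomorphic as graded rings, then $X$ and $X'$ are isomorphic as varieties.
\end{theorem}

\noindent
The proof works for simply laced Kac-Moody groups whose Dynkin diagrams have no cycles and no vertices of degree greater than three.  Neither condition can be omitted (Examples~\ref{ex.triangle} and \ref{ex.star}).  The main difficulty is that these rings have automorphisms which do not respect the tower of $\PP^1$-bundles.

Taking $X=X'$ in Theorem~\ref{t.main} gives information about automorphisms, which we make more precise as follows.

\begin{theorem}\label{t.aut}
Let $X=X(\bi)$.  Let $s$ be the number of positions with $c_k=0$, and let $r$ be the number with $c_k\neq0$ and $b(k)=0$.  Then $\Aut(X)/\Aut^\circ(X)$ is the automorphism group of $\Gamma(\bi)$, and the quotient of $\Aut^\circ(X)$ by its unipotent radical is isogenous to $PGL_2^s\times\G_m^r$.
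\end{theorem}

Theorem~\ref{t.main} is proved in \S\ref{s.class}, using three operations on words which are described in \S\ref{s.moves}.  Theorem~\ref{t.rigid} is deduced from it in \S\ref{s.rigid}, and automorphism groups are treated in \S\ref{s.aut}.

\section{Preliminaries and notation}\label{s.prelim}

We work over $\C$.  Our reference for Kac-Moody groups and their Bott-Samelson varieties is \cite[Chapters 6 and 7]{kumar}.

Let $G$ be the Kac-Moody group of $A$, with Borel subgroup $B$ and maximal torus $T$.  The simple roots $\alpha_i$ are linearly independent characters of $T$, and we fix fundamental weights $\varpi_i$.  For each letter $i$ there is a Chevalley generator $e_i$, a minimal parabolic subgroup $P_i$, and a homomorphism $\iota_i\colon SL_2\to P_i$ such that $P_i=\iota_i(SL_2)B$.  We write $B_2\subset SL_2$ for the upper-triangular subgroup.

The Bott-Samelson variety of the word $\bi$ is
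\[
  X = X(\bi) = P_{i_1}\times^B \cdots\times^B P_{i_d}/B .
\]
It is a nonsingular projective variety, on which $P_{i_1}$ acts by left multiplication.  We call $Y_k=X(i_1,\ldots,i_k)$ its $k$th {\em stage}.  Each projection $Y_k\to Y_{k-1}$ is a $\PP^1$-bundle, so $\Pic(X)=H^2(X,\Z)$.  Pullbacks along these projections will be omitted from the notation.

\begin{lemma}\label{l.torus}
The torus $T$ acts on $X(\bi)$ through the characters $\alpha_j$, for $j$ occurring in $\bi$.  If $i$ does not occur in $\bi$, then $e_i$ acts trivially.
\end{lemma}

\begin{proof}
Every point has a representative $[p_1,\ldots,p_d]$ with $p_k\in\iota_{i_k}(SL_2)$.  An element of $T$ killed by all the $\alpha_{i_k}$ commutes with each $p_k$, so it fixes the point.  If $i$ does not occur, some such element has $\alpha_i\neq1$.  It both fixes and rescales the vector field of $e_i$, which is therefore zero.
\end{proof}

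A finite-dimensional $B$-module $V$ gives a vector bundle $\cV_k = P_{i_1}\times^B\cdots\times^B P_{i_k}\times^B V$ on $Y_k$.  We will often use the fact that
\begin{equation}\label{e.extend}
  \cV_k\isom\cV_{k-1} \quad\text{if the action on $V$ extends to $P_{i_k}$.}
\end{equation}
Let $\cL_k(\lambda)$ be the line bundle coming from the character $-\lambda$, and let $h_k$ be the class of $\cL_k(\varpi_{i_k})$.  By \eqref{e.extend}, the class of $\cL_{k-1}(\lambda)$ is $\sum_j\langle\lambda,\alpha_j^\vee\rangle h_{k[j]}$.

We recall the description of $Y_k$ as a projective bundle; see \cite{demazure}, or \cite[\S4]{anderson} for the present generality.  Put $i=i_k$, let $V_i$ be the two-dimensional $P_i$-module with weights $-\varpi_i$ and $\alpha_i-\varpi_i$, and let $E_k$ be the corresponding bundle on $Y_{k-1}$.  Then $Y_k=\PP(E_k)$, the bundle of one-dimensional quotients, and $h_k$ is the class of $\OO(1)$.  There is an exact sequence
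\begin{equation}\label{e.seq}
  0\to\cL_{k-1}(\varpi_i-\alpha_i)\to E_k\to\cL_{k-1}(\varpi_i)\to0,
\end{equation}
whose outer terms have classes $c_k-h_{k[i]}$ and $h_{k[i]}$.  The quotient defines the section $D_k=\{p_k\in B\}$, so
\begin{equation}\label{e.div}
  [D_k] = h_k+h_{k[i]}-c_k .
\end{equation}

\begin{lemma}\label{l.ring}
If $k_0$ is the first position in the run of $k$, then $E_k$ is the pullback of $E_{k_0}$.  If $b(k)=0$, then $E_k\isom\OO\oplus\OO(c_k)$.  The ring $H^*(X,\Z)$ is generated by $h_1,\ldots,h_d$, subject to
\begin{equation}\label{e.rel}
  (h_k-h_{b(k)})(h_k+h_{b(k)}-c_k)=0 \qquad (1\leq k\leq d),
\end{equation}
and the squarefree monomials in the $h_k$ form a basis.
\end{lemma}

\begin{proof}
Let $i=i_k$.  If $j\neq i$ is not adjacent to $i$, then $V_i$ is a module for the parabolic subgroup of type $A_1\times A_1$ generated by $P_i$ and $P_j$.  So the first assertion follows from \eqref{e.extend}.  Since $k_0[i]=b(k)$ and $c_{k_0}=c_k$, the Chern roots of $E_k$ are $h_{b(k)}$ and $c_k-h_{b(k)}$, and the projective bundle formula gives the last assertion.  If $b(k)=0$, the letter $i$ does not occur before $k_0$.  The torus $S_i=(\bigcap_{j\neq i}\ker\alpha_j)^\circ$ then acts trivially on $Y_{k_0-1}$, and it acts on $E_{k_0}$ with two distinct weights.  Its eigenbundles split \eqref{e.seq}.
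\end{proof}

The next fact is due to Lauritzen and Thomsen in finite type \cite{lt}.

\begin{lemma}\label{l.nef}
The nef cone of $X$ is spanned by $h_1,\ldots,h_d$.
\end{lemma}

\begin{proof}
The bundle $\cL_k(\varpi_{i_k})$ is generated by matrix coefficients of an integrable highest weight module, so $h_k$ is nef.  Map $P_{i_k}/B$ to $X$ by putting $p$ in position $k$, putting $p^{-1}$ in the next position carrying $i_k$ (if there is one), and putting the identity elsewhere.  The degree of $h_l$ on this curve is $\delta_{kl}$.
\end{proof}

Finally, we set up some combinatorial language.  A position $l$ is a {\em parent} of $k$ if $c_{lk}\neq0$, and $\Par(k)$ is the set of parents of $k$.  They carry distinct letters, all adjacent to $i_k$.  Let $\prec$ be the partial order generated by this relation, and let $\Lambda(k)=\{l \,|\, l\prec k\}$.  A position is a {\em leaf} if it is not a parent of anything.  Equivalently, either it is not the last in its run, or no adjacent letter occurs after it.

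\begin{lemma}\label{l.order}
Suppose $b(k)\neq0$.  Then $b(k)\prec k$, and $b(k)$ is a parent of every maximal element of $\Lambda(k)$.  If $b(k)=0$, no element of $\Lambda(k)$ carries the letter $i_k$.
\end{lemma}

\begin{proof}
Let $b=b(k)\neq0$.  Some letter adjacent to $i_k$ occurs between $b$ and the run of $k$, so $k$ has a parent $p>b$.  Any such $p$ has $p[i_k]=b$, so $b\in\Par(p)$ and $b\prec k$.  A parent of $k$ which comes before $b$ is also a parent of $b$, so it is not maximal in $\Lambda(k)$.  For the last assertion, note that each element of $\Lambda(k)$ is the last in its run.
\end{proof}

\section{Operations on words}\label{s.moves}

In this section we describe three ways of producing isomorphisms, keeping track of the classes $h_k$.  When letters are moved or deleted, the remaining positions keep their old names.

The first operation, {\em commutation}, is well known.  Suppose $i=i_k$ and $j=i_{k+1}$ are distinct and not adjacent.  Multiplication identifies both $P_i\times^BP_j$ and $P_j\times^BP_i$ with the parabolic subgroup they generate, so exchanging the two letters does not change the variety.  The two classes involved are those of $\cL_{k+1}(\varpi_i)$ and $\cL_{k+1}(\varpi_j)$, so each class $h_l$ follows its position.  The diagram is also unchanged.

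The second operation removes a leaf.

\begin{lemma}\label{l.leaf}
Let $k$ be a leaf, and let $\bj$ be the word obtained by deleting it.  Then $\Gamma(\bj)$ is the restriction of $\Gamma(\bi)$, and
\[
  X(\bi)\isom X(\bj)\times_{Y_{k-1}}Y_k ,
\]
with $h_k$ pulled back from the second factor and the other $h_l$ pulled back from the first.  If $k$ and $l$ are leaves in the same run, some automorphism of $X(\bi)$ exchanges $h_k$ with $h_l$ and fixes the remaining classes.
\end{lemma}

\begin{proof}
Let $i=i_k$.  No letter adjacent to $i$ occurs between $k$ and the next occurrence of $i$ (or the end of the word, if there is no such occurrence).  So deleting $k$ changes no other $c_l$ and merges no runs, and $k$ is not a value of $b$.  This proves the first claim.

Use commutations to move $k$ to the right, until it is last or is followed by $i$.  By \eqref{e.extend}, its rank two bundle is still the pullback of $E_k$.  It therefore suffices to treat the case $k=d$, which is trivial, and the case $i_{k+1}=i$.  In the latter case, the isomorphism is
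\[
  [p_1,\ldots,p_d]\mapsto\big([p_1,\ldots,p_kp_{k+1},\ldots,p_d],\,[p_1,\ldots,p_k]\big).
\]

If $k<l$ are leaves in the same run, delete $k$ and then $l$, obtaining a word $\bj'$.  Using \eqref{e.extend} again, $X(\bi)\isom X(\bj')\times_{Y_{k-1}}Y_k\times_{Y_{k-1}}Y_k$, and we exchange the last two factors.
\end{proof}

The third operation changes the group.  Its analogue for Schubert varieties is the Cartan equivalence of Richmond and Slofstra \cite{rs}; we give a direct argument which applies to any word.

\begin{proposition}\label{p.cartan}
Let $\bi$ be a word for two generalized Cartan matrices $A$ and $A'$, with Bott-Samelson varieties $X$ and $X'$.  Suppose $a_{ij}=a'_{ij}$ whenever some occurrence of $i$ precedes some occurrence of $j$.  Then there is an isomorphism $X\to X'$ identifying $h_k$ with $h'_k$ for all $k$.
\end{proposition}

\begin{proof}
Let $J$ be the set of letters in $\bi$.  By Lemma~\ref{l.torus}, the torus $\G_m^J$ acts on the Bott-Samelson variety of each final segment of $\bi$.  Write $\xi(x)$ for the vector field induced by an element $x$ of the Lie algebra of $B$.  We construct, by induction on the length of the segment, an isomorphism which is $\G_m^J$-equivariant, takes $\xi(e_j)$ to $\xi'(e_j)$ for all $j\in J$, and matches the divisors $D_k$.  By \eqref{e.div}, it also matches the classes $h_k$.

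Let $i=i_1$ and $W=X(i_2,\ldots,i_d)$, and suppose $f\colon W\to W'$ has been constructed.  Using $\iota_i$, we have
\[
  X=SL_2\times^{B_2}W .
\]
The unipotent part of $B_2$ acts on $W$ by the flow of $\xi(e_i)$.  Its torus acts through the cocharacter $z\mapsto(z^{a_{ij}})_j$, where only the letters $j$ in $(i_2,\ldots,i_d)$ matter; for these, $a_{ij}=a'_{ij}$.  So $f$ is $B_2$-equivariant, and it induces an $SL_2$-equivariant isomorphism $X\to X'$.  This matches the divisors $D_k$ and the vector fields of $e_i$.  It is $\G_m^J$-equivariant, since $t\cdot[g,w]=[tgt^{-1},t\cdot w]$, and conjugation by $t$ on $SL_2$ depends only on $\alpha_i(t)$.

It remains to consider $e_j$ for $j\neq i$.  If $j$ does not occur in $(i_2,\ldots,i_d)$, both vector fields vanish.  Otherwise $a_{ij}=a'_{ij}$.  By the Serre relations, $e_j$ is a lowest weight vector of an irreducible $SL_2$-module of dimension $1-a_{ij}$.  Hence
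\[
  \Ad(\iota_i(g)^{-1})\,e_j=\sum_{n=0}^{-a_{ij}}\gamma_n(g)\,(\ad e_i)^ne_j ,
\]
for functions $\gamma_n$ on $SL_2$ which depend only on $a_{ij}$.  Along the fiber $\{[g,w]\,|\,w\in W\}\isom W$, the field $\xi(e_j)$ is tangent to the fiber, and equal to $\sum_n\gamma_n(g)\,\xi((\ad e_i)^ne_j)$.  The terms of this sum are iterated brackets of the fields $\xi(e_i)$ and $\xi(e_j)$ on $W$, so $f$ takes them to their counterparts on $W'$.
\end{proof}

\section{Classification}\label{s.class}

By Lemma~\ref{l.nef}, a ring isomorphism which identifies nef cones has the form $h_k\mapsto h'_{\sigma(k)}$ for some bijection $\sigma$.  So Theorem~\ref{t.main} follows from the next two propositions.

\begin{proposition}\label{p.recover}
If $h_k\mapsto h'_{\sigma(k)}$ defines a ring isomorphism, then $\sigma$ is an isomorphism of diagrams.
\end{proposition}

\begin{proof}
We must recover the diagram from the ring and the unordered set $\{h_1,\ldots,h_d\}$.  Fix $k$, and let $k=b_0,b_1,\ldots,b_N$ be the nonzero iterates of $b$.  Adding the relations \eqref{e.rel} for these positions gives
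\[
  h_k^2=h_kc_k-s_k, \qquad\text{where}\quad s_k=\sum_{n=1}^Nh_{b_n}(c_{b_{n-1}}-c_{b_n}).
\]
Each monomial on the right has one factor with letter $i_k$ and one with an adjacent letter, so this is the expansion of $h_k^2$ in the squarefree basis.  Since $h_k$ does not appear in $s_k$, the expansion determines $c_k$ and $s_k$.  In particular, we recover the order $\prec$.

Let $M$ be the set of positions $m$ such that $h_mh_l$ appears in $s_k$ for some $l\in\Par(k)$.  Then $M\subseteq\{b_1,\ldots,b_N\}$.  If $b(k)\neq0$, there is a parent $l>b_1$, and $h_{b_1}h_l$ has coefficient $c_{lk}\neq0$ in $s_k$, so $b_1\in M$.  By Lemma~\ref{l.order}, it follows that $b(k)$ is the largest element of $M$ with respect to $\prec$, or $0$ if $M$ is empty.
\end{proof}

\begin{proposition}\label{p.realize}
For every isomorphism $\sigma\colon\Gamma(\bi)\to\Gamma(\bi')$, there is an isomorphism $X(\bi)\isom X(\bi')$ identifying $h_k$ with $h'_{\sigma(k)}$.
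\end{proposition}

\begin{proof}
Suppose first that some leaf $k$ has $b(k)=0$.  By Lemmas~\ref{l.ring} and \ref{l.leaf}, $X(\bi)$ is the bundle $\PP(\OO\oplus\OO(c_k))$ over the variety of the word with $k$ deleted, and $h_k$ is the class of $\OO(1)$.  The same holds for $X(\bi')$ and $\sigma(k)$, so we are done by induction on $d$.

Otherwise, in both words, the first run of each letter is a single position.  Two positions then carry the same letter exactly when iterating $b$ leads from both to the same first position, and the number of iterations tells which run a position belongs to.  After renaming letters, we may therefore assume that $\sigma$ takes the $n$th run of each letter to the $n$th run of the same letter.  All positions of a run are leaves, except possibly the last, and $\sigma$ preserves leaves.  Composing with the automorphisms of Lemma~\ref{l.leaf}, we may assume $\sigma$ is increasing on the positions carrying any given letter.

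Two letters of the word are adjacent if and only if a position carrying one of them is a parent of a position carrying the other.  So adjacency is the same for $A$ and $A'$.  If $i_l=j$ is adjacent to $i_k$, then $l<k$ if and only if $k$ has a parent $p\geq l$ which carries $j$.  Hence $\sigma$ preserves the order of any two positions whose letters are equal or adjacent.  Removing the inversions of $\sigma$ one at a time, we reduce by commutations to the case where $\bi=\bi'$ and $\sigma$ is the identity.  Now the equalities $c_k=c'_k$ are precisely the hypothesis of Proposition~\ref{p.cartan}.
\end{proof}

In a reduced word every run is a single position, so the last two paragraphs of the proof apply directly.  We obtain the following.

\begin{corollary}\label{c.reduced}
For reduced words $\bi$ and $\bi'$, we have $X(\bi)\isom X(\bi')$ if and only if, after commutations and a renaming of letters, $\bi=\bi'$ and $a_{ij}=a'_{ij}$ whenever $i$ occurs before $j$.
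\end{corollary}

\begin{example}
Let $G$ be semisimple.  In a reduced word for the longest element, any two adjacent letters occur in both orders.  So the Bott-Samelson resolutions of $G/B$ are classified, as abstract varieties, by commutation classes modulo automorphisms of the Dynkin diagram.  For $Sp_4$ the two resolutions are not isomorphic.  For $SL_4$ there are eight commutation classes.  The diagram automorphism fixes two of them, those of $(2,1,3,2,1,3)$ and $(1,3,2,1,3,2)$, so there are five varieties.
\end{example}

\begin{example}
In type $A$, the words $(1,2,1,2)$ and $(1,2,3,4)$ both have $(c_1,\ldots,c_4)=(0,h_1,h_2,h_3)$.  They are distinguished by $b$, whose values are $(0,0,1,2)$ and $(0,0,0,0)$.  The word $(1,2,1,3)$ gives the same variety in types $A_3$ and $B_3$, since these Cartan matrices differ only in the entry $a_{32}$.
\end{example}

\section{Cohomological rigidity}\label{s.rigid}

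Without the nef cone, the basis $h_k$ is no longer visible in the ring, and we use a different one.  Set
\[
  t_k=2h_k-c_k \qquad\text{and}\qquad \tau_k=c_k-2h_{b(k)} ,
\]
so the relations \eqref{e.rel} read $t_k^2=\tau_k^2$.  The squarefree monomials in the $t_k$ form a basis of $H^*(X,\Q)$, and we say that $t_x$ {\em occurs} in a class if it appears in its expansion in this basis.  For $v\in H^2(X,\Q)$, write $v(x)$ for the coefficient of $t_x$.  By induction, $h_k(x)$ is positive for $x\preceq k$ and zero otherwise, and $t_x$ can occur in $t_k^2$ only if $x\prec k$.  We will repeatedly use the following observation.
\begin{equation}\label{e.square}
\parbox{.85\textwidth}{If $t_x$ occurs in none of the classes $t_y^2$ with $v(y)\neq0$, then the coefficient of $t_xt_y$ in $v^2$ is $2v(x)v(y)$, for all $y\neq x$.}
\end{equation}

The first lemma is due to Choi, Masuda, and Murai, in the setting of Bott manifolds \cite{cmm}.

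\begin{lemma}\label{l.lines}
An isomorphism of graded rings $\psi\colon H^*(X,\Q)\to H^*(X',\Q)$ takes each $t_k$ to a multiple of some $t'_{\sigma(k)}$.
\end{lemma}

\begin{proof}
Assume this is known for $t_1,\ldots,t_{k-1}$, and put $S=\sigma\{1,\ldots,k-1\}$ and $v=\psi(t_k)$.  Only variables indexed by $S$ occur in $v^2$, or in $(t'_y)^2$ for $y\in S$.  Since $\psi$ is injective, there is a largest index $x\notin S$ with $v(x)\neq0$.  Then \eqref{e.square} applies, and shows that $v(y)=0$ for $y\neq x$.
\end{proof}

For the rest of this section, apart from the examples at the end, all Cartan matrices are simply laced, and their Dynkin diagrams are forests in which every vertex has degree at most three.  Thus $c_k=\sum_{l\in\Par(k)}h_l$, and every position has at most three parents.  Since there are no triangles,
\begin{equation}\label{e.triangle}
  \Par(p)\cap\Par(k)=\emptyset \quad\text{for } p\in\Par(k).
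\end{equation}

\begin{lemma}\label{l.coeff}
Let $x\in\Lambda(k)$.
\begin{enumerate}
\item If $x$ is maximal in $\Lambda(k)$, then $\tau_k(x)=\frac12$.
\item Suppose $n\geq1$ elements of $\Lambda(k)$ lie strictly above $x$, and all of them are maximal.  Then $n\leq3$, and $\tau_k(x)$ is $\frac14$ or $-\frac34$ for $n=1$, is $-\frac12$ for $n=2$, and is $-\frac14$ for $n=3$.
\end{enumerate}
\end{lemma}

\noindent
What matters is that in each case, no two possible values have sum zero.

\begin{proof}
By Lemma~\ref{l.order}, $b(k)$ is not maximal, which gives (1).  In (2), $x$ is a parent of each of the $n$ elements, and these are parents of $k$.  So $n\leq3$, and $x\notin\Par(k)$ by \eqref{e.triangle}.  Hence $\tau_k(x)$ equals $\frac n4-1$ if $x=b(k)$, and $\frac n4$ otherwise.  If $n\geq2$, the letters $i_x$ and $i_k$ have two common neighbors, so they are equal, and $x=b(k)$ by Lemma~\ref{l.order}.
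\end{proof}

\begin{lemma}\label{l.letters}
The restriction of the diagram to $\Lambda(k)$ determines which positions of $\Lambda(k)$ carry equal letters, and which carry adjacent letters.  Together with $b(k)$, it determines $\Par(k)$.
\end{lemma}

\begin{proof}
Each element of $\Lambda(k)$ is the last in its run, so two of them carry the same letter if and only if one is obtained from the other by iterating $b$.  Two letters occurring in $\Lambda(k)$ are adjacent if and only if they are carried by an element of $\Lambda(k)$ and one of its parents.

If $b(k)\neq0$, then $\Par(k)$ consists of the highest position in $\Lambda(k)$ for each letter adjacent to that of $b(k)$.  If $b(k)=0$, then $\Par(k)$ is the set of maximal elements of $\Lambda(k)$.  Indeed, by Lemma~\ref{l.order}, a chain joining two parents of $k$ would give a walk in the Dynkin diagram which joins two neighbors of $i_k$ and avoids $i_k$.
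\end{proof}

Call $m$ a {\em source} if $c_m=0$.  The {\em block} of a source $m$ consists of $m$ and the positions $k$ with $\tau_k=h_m$.  Let $Z$ be the union of the blocks; it is closed under passing to parents.  The primitive integral multiple of $t_k$ is
\[
  u_k=\begin{cases} t_k/2=h_k & \text{if $k$ is a source,}\\ t_k & \text{otherwise.}\end{cases}
\]
For $k,l\in Z$, we have $u_k\equiv u_l \pmod 2$ exactly when $k$ and $l$ lie in the same block.

\begin{lemma}\label{l.blocks}
We have $t_k^2=0$ if and only if $k\in Z$.  For $k\notin Z$, we have $x\prec k$ if and only if there is a sequence $x=x_0,x_1,\ldots,x_n=k$, with $n\geq1$, such that each $t_{x_{a-1}}$ occurs in $t_{x_a}^2$.
\end{lemma}

\begin{proof}
The relations give $t_k^2=0$ for $k\in Z$.  Let $k\notin Z$, and let $p$ be maximal in $\Lambda(k)$.  If $\tau_k$ were equal to $t_p/2$, integrality would make $p$ a source, and $k$ would lie in its block.  So $\tau_k$ has at least two nonzero coefficients, and $t_p$ occurs in $t_k^2=\tau_k^2$ by \eqref{e.square}.  This proves the first assertion.

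For the second, a saturated chain from $x$ to $k$ is a sequence of the required kind, unless $x$ is a source.  In that case, choose $k_0\preceq k$ minimal subject to $k_0\notin Z$ and $x\prec k_0$.  The elements of $\Lambda(k_0)$ above $x$ lie in the block of $x$, and they are maximal in $\Lambda(k_0)$.  So $\tau_{k_0}(x)\neq0$ by Lemma~\ref{l.coeff}, and $t_x$ occurs in $t_{k_0}^2$ by \eqref{e.square}.  Now continue with a saturated chain from $k_0$ to $k$.  The converse has already been noted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
Let $\psi\colon H^*(X,\Z)\to H^*(X',\Z)$ be an isomorphism.  We will show that the diagrams are isomorphic.  Primes refer to $X'$ throughout.

\medskip\noindent
{\it Step 1: the partial orders.}  By Lemma~\ref{l.lines}, $\psi(u_k)=\epsilon_ku'_{\sigma(k)}$ for a bijection $\sigma$ and signs $\epsilon_k$.  By Lemma~\ref{l.blocks}, $\sigma$ takes blocks to blocks, and $x\prec k$ is equivalent to $\sigma(x)\prec\sigma(k)$ whenever $k\notin Z$.  However, $\sigma$ need not take sources to sources.  If $m$ is a source and $\sigma(m)$ is not, let $l$ be the member of its block such that $\sigma(l)$ is a source, and call $\{m,l\}$ a {\em twisted pair}.  Positions which lie in no twisted pair are {\em ordinary}.  Anything above an ordinary position is ordinary, and so is anything strictly above $m$, except for $l$.

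For $k\notin Z$, each of the conditions $m\prec k$ and $\sigma(l)\prec\sigma(k)$ says that some member of the block lies below $k$.  So $\Lambda(k)$ contains both members of a twisted pair or neither.  Consequently, exchanging the two values of $\sigma$ on each twisted pair produces an isomorphism of partially ordered sets.

We use this isomorphism to identify the positions of the two words, and we identify the vector spaces $H^2(X,\Q)$ and $H^2(X',\Q)$ by setting $t_k=t'_k$.  Now $\psi(t_x)=\epsilon_xt_x$ for ordinary $x$, while on a twisted pair,
\[
  \psi(u_m)=\epsilon_mu_l \qquad\text{and}\qquad \psi(u_l)=\epsilon_lu_m .
\]
Our goal is to prove that $\tau_k=\tau'_k$ for all $k$.  If this holds for all positions $x\preceq k$, then by induction $\Par(x)=\Par'(x)$, $b(x)=b'(x)$, and $h_x=h'_x$ for those positions.  It certainly holds for $k\in Z$.

\medskip\noindent
{\it Step 2: square roots.}  Let $k\notin Z$, so $\psi(t_k)=\pm t_k$ and $\psi(\tau_k)^2=(\tau'_k)^2$ in $H^*(X',\Q)$.

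We claim that $\epsilon_m=\epsilon_l$ for each twisted pair contained in $\Lambda(k)$.  For this we may assume $k$ is minimal subject to $k\notin Z$ and $m\prec k$.  Then $l$ is maximal in $\Lambda(k)$, and Lemma~\ref{l.coeff}(2) applies to $m$.  Comparing coefficients of $t_mt_l$ by means of \eqref{e.square}, we find $\epsilon_m\epsilon_l\,\tau_k(m)=\tau'_k(m)$.  Since $\tau_k(m)+\tau'_k(m)\neq0$, the claim follows.  The same computation shows that $\tau_k=\tau'_k$ when $\Lambda(k)$ is a single twisted pair.

If $\Lambda(k)$ is not a single twisted pair, we claim that
\begin{equation}\label{e.eta}
  \psi(\tau_k)=\eta_k\tau'_k \qquad\text{for some sign } \eta_k .
\end{equation}
Put $v=\psi(\tau_k)$ and $w=\tau'_k$; both are supported on $\Lambda(k)$.  If some maximal element $p$ of $\Lambda(k)$ is ordinary, then $v(p)=\epsilon_p/2$ and $w(p)=1/2$, and \eqref{e.square} gives $v=\epsilon_pw$.  Otherwise $\Lambda(k)$ is a union of two or more twisted pairs, and \eqref{e.square} gives $v(x)v(y)=w(x)w(y)$ for all $x\neq y$.  By Lemma~\ref{l.coeff}, $w$ has at least four nonzero coefficients, so again $v=\pm w$.

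\medskip\noindent
{\it Step 3: signs.}  We show by induction that for $k\notin Z$,
\begin{equation}\label{e.signs}
  \epsilon_x=\eta_k \qquad\text{for every ordinary } x\in\Lambda(k).
\end{equation}
Suppose $x$ is a maximal counterexample.  By \eqref{e.eta}, $\tau_k(x)=-\tau'_k(x)$, so neither part of Lemma~\ref{l.coeff} can apply to $x$.  Hence there is a chain $x\prec y\prec z$ in $\Lambda(k)$.  Then $z\notin Z$ and $y$ is ordinary, so $\epsilon_x=\eta_z=\epsilon_y$ by induction.  This contradicts the maximality of $x$.

It follows that $\tau_k(x)=\tau'_k(x)$ for all $k$ and all ordinary $x$.  In other words, $\tau_k-\tau'_k$ is a combination of the classes $h_m$ and $h_l$ belonging to twisted pairs.

\medskip\noindent
{\it Step 4: twisted pairs.}  Suppose $k$ is minimal such that $\tau_k\neq\tau'_k$.  Then the two diagrams agree on $\Lambda(k)$, and \eqref{e.eta} holds.  By Lemma~\ref{l.letters}, the values $b=b(k)$ and $b'=b'(k)$ are different.  Exchanging $X$ and $X'$ if necessary, assume $b\neq0$.  Fix a maximal element $p$ of $\Lambda(k)$.  By Lemma~\ref{l.order} and \eqref{e.triangle}, $b$ is a parent of $p$ and is not in $\Par'(k)$.  So $h_b$ has coefficient $-2$ in $\tau_k-\tau'_k$, and $b$ belongs to a twisted pair $\{m,l\}$.  By \eqref{e.triangle}, $m$ and $l$ are not both parents of $p$, so $b'$ is not the other member of the pair.  Writing $\mu$ and $\lambda$ for the coefficients of $h_m$ and $h_l$ in $\tau_k-\tau'_k$, we see that one of them is $-2$, and the other has absolute value at most $1$.

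Consider the linear forms
\[
  f(v)=2v(m)+v(l) \qquad\text{and}\qquad g(v)=2v(m)-v(l).
\]
With $\delta=\epsilon_m=\epsilon_l$, they satisfy $f\circ\psi=\delta f$ and $g\circ\psi=-\delta g$.  By \eqref{e.eta}, one of them vanishes on $\tau_k-\tau'_k$.  Since $f(h_m)=f(h_l)=g(h_m)=1$ and $g(h_l)=0$, their values on this class are $\mu+\lambda$ and $\mu$.  The first is nonzero, so we conclude that
\begin{equation}\label{e.last}
  b=l,\qquad \mu=0,\qquad \delta=-\eta_k, \qquad\text{and}\qquad f(\tau_k)=-f(\tau'_k)=-1 .
\end{equation}

The number $f(h_x)$ is positive if $x\succeq m$, and zero otherwise.  We claim that
\begin{equation}\label{e.half}
  f(h_x)\leq\tfrac12 \qquad\text{for } x\in\Lambda(k) \text{ with } i_x\notin\{i_m,i_l\}.
\end{equation}
Suppose first that $x\in Z$, or that $\Lambda(x)$ has no ordinary element.  Then $m$ and $l$ are the only possible parents of $x$ on which $f$ is nonzero, and at most one of them is a parent.  So $f(h_x)=f(c_x)/2\leq\frac12$.  In the remaining case, $\eta_x=\eta_k=-\delta$ by \eqref{e.signs}.  Since $\tau_x=\tau'_x$, equation \eqref{e.eta} gives $f(\tau_x)=0$.  As $h_x=h_{b(x)}+(t_x+\tau_x)/2$, we get $f(h_x)=f(h_{b(x)})$, and \eqref{e.half} follows by induction.

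Next, $p$ is the only element of $\Par(k)\cap\Par'(k)$.  For if there were two, their letters would be adjacent to $i_k=i_l$.  By Lemma~\ref{l.letters}, their letters in $\bi'$ would then have both $i'_l$ and $i'_k$ as common neighbors.  This would force $i'_k=i'_l$, and hence $b'=l$.

Any $x\in\Par(k)$ with $x\succeq m$ is either ordinary or equal to $m$.  So $h_x$ has coefficient zero in $\tau_k-\tau'_k$, which means $x\in\Par'(k)$ and $x=p$.  Now \eqref{e.last} gives
\[
  -1=f(\tau_k)=f(h_p)-2,
\]
so $f(h_p)=1$.  By \eqref{e.half}, and since $i_p$ is adjacent to $i_l$, we have $i_p=i_m$.  In the sum $f(c_p)=2$, the parent $l$ contributes $1$, and each other parent contributes at most $\frac12$.  So $p$ has two more parents, both strictly above $m$, and both therefore ordinary.

In $\bi'$, the three parents of $p$ account for all neighbors of $i'_p$.  One of them therefore carries the letter $i'_k$, and it equals $b'$ by Lemma~\ref{l.order}.  Since $b'\neq l$, the position $b'$ is ordinary.  But $h_{b'}$ has coefficient $-2$ in $\tau'_k$ and a nonnegative coefficient in $\tau_k$, contradicting Step 3.

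Thus $\tau_k=\tau'_k$ for all $k$.  The diagrams are isomorphic, and Theorem~\ref{t.main} completes the proof.
\end{proof}

The next two examples show that the restrictions on the Dynkin diagram are needed.  In each, the functions $b$ have different numbers of zeros, so the varieties are not isomorphic.

\begin{example}\label{ex.triangle}
Let $X=X(1,2,1)$ in type $A_2$, and let $X'=X(1,2,3)$ for the affine group whose Dynkin diagram is a triangle.  Both rings have the relations $h_1^2$ and $h_2(h_2-h_1)$.  The third relations are $(h_3-h_1)(h_3+h_1-h_2)$ and $h_3(h_3-h_1-h_2)$, and
\[
  h_1\mapsto-h_1,\qquad h_2\mapsto h_2-h_1,\qquad h_3\mapsto h_3-h_1
\]
defines an isomorphism $H^*(X,\Z)\to H^*(X',\Z)$.
\end{example}

\begin{example}\label{ex.star}
Take the affine Dynkin diagram in which $0$ is joined to $1,2,3,4$.  Let $X=X(0,1,2,3,0,1)$, which is of type $D_4$, and let $X'=X(0,1,2,3,0,4)$.  The diagrams differ only in that $b(6)=2$ while $b'(6)=0$.  The substitution
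\[
\begin{array}{lll}
  h_1\mapsto h_1-2h_2, & h_2\mapsto-h_2, & h_3\mapsto h_3-h_2,\\
  h_4\mapsto h_4-h_2, & h_5\mapsto h_5-2h_2, & h_6\mapsto h_6-h_2
\end{array}
\]
exchanges $u_1$ with $-u_2$, and it fixes $t_3,\ldots,t_6$ and $\tau_5$.  It takes $\tau_6=h_5-2h_2$ to $\tau'_6=h_5$, so it is a ring isomorphism.  This is the configuration which was excluded at the end of Step 4.
\end{example}

\section{Automorphism groups}\label{s.aut}

We return to an arbitrary generalized Cartan matrix.  Lemma~\ref{l.ring} shows that $E_k$ splits when $b(k)=0$, and the converse also holds.

\begin{lemma}\label{l.indec}
If $b(k)\neq0$, then $E_k$ is indecomposable.
\end{lemma}

\begin{proof}
Let $i=i_k$, choose a parent $l>b(k)$, and put $j=i_l$ and $a=-a_{ji}>0$.  Setting all coordinates except $p_{b(k)}$ and $p_l$ equal to the identity embeds the surface $X(i,j)$ in $Y_{k-1}$.  The restriction of $E_k$ is the bundle $E_3$ for the word $(i,j,i)$, so it suffices to treat that word.

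The curves $P_i/B$ and $P_j/B$ in $X(i,j)$ form the basis dual to $h_1,h_2$.  The bundle $E_3$ is trivial on the first, and is $\OO\oplus\OO(a)$ on the second.  If it were a sum of line bundles, it would therefore be $\OO\oplus\OO(ah_2)$.  But its second Chern class is $h_1(ah_2-h_1)$, which has degree $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.aut}]
Every automorphism fixes the ample class $h_1+\cdots+h_d$, so $\Aut(X)$ is a linear algebraic group.  By Propositions~\ref{p.recover} and \ref{p.realize}, it surjects onto the automorphism group of $\Gamma(\bi)$.  Let $K$ be the kernel.

The map $X\to Y_k$ is the contraction defined by $h_1+\cdots+h_k$, so $K$ acts on each stage.  Let $K_k$ be the kernel of its action on $Y_k$.  Then $K_{k-1}/K_k$ is a closed subgroup of $N_k=\Aut(E_k)/\G_m$.  By Lemmas~\ref{l.ring} and \ref{l.indec}, there are three cases:
\[
  N_k \text{ is }\begin{cases}
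   PGL_2 & \text{if } c_k=0,\\
   H^0(Y_{k-1},\OO(c_k))\rtimes\G_m & \text{if } c_k\neq0 \text{ and } b(k)=0,\\
   \text{unipotent} & \text{if } b(k)\neq0 .
  \end{cases}
\]
We claim that $K_{k-1}/K_k$ surjects onto the reductive quotient of $N_k$.  Since unipotent groups are connected in characteristic zero, this shows that $K$ is connected, and that its reductive part is as stated.

Assume $b(k)=0$, and let $i=i_k$.  We need an action of $SL_2$ (if $c_k=0$) or of a torus (if $c_k\neq0$) on $X$, which is trivial on $Y_{k-1}$ and nontrivial on $Y_k$.  A connected group acts trivially on $Y_{k-1}$ exactly when $h_1,\ldots,h_{k-1}$ are numerically trivial on its orbit closures.

Let $k_0$ be the first position in the run of $k$.  The members of the run which come before $k$ are leaves, and deleting them gives a word $\bj$ with
\[
  X\isom X(\bj)\times_{Y_{k_0-1}}Y_{k_0}\times_{Y_{k_0-1}}\cdots\times_{Y_{k_0-1}}Y_{k_0} .
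\]
An action of the required kind on $X(\bj)$ is trivial on $Y_{k_0-1}$, so it extends to one on $X$, acting trivially on the other factors.  We may therefore assume that $k$ is the first occurrence of $i$.

The torus $S_i$ from the proof of Lemma~\ref{l.ring} now acts trivially on $Y_{k-1}$ and nontrivially on $Y_k$.  If $c_k=0$, no earlier letter is adjacent to $i$, so we can move $k$ to the front of the word by commutations.  Then $SL_2$ acts on $X$ through $\iota_i$, and $Y_k=SL_2\times^{B_2}Y_{k-1}$.  By Lemma~\ref{l.torus}, $B_2$ acts trivially on $Y_{k-1}$.  So the orbits in $Y_k$ are curves homologous to $P_i/B$, on which $h_1,\ldots,h_{k-1}$ vanish.
\end{proof}

For reduced words in finite type, the first half of the following corollary is the familiar criterion that no letter be repeated.

\begin{corollary}
The variety $X(\bi)$ is toric if and only if every letter has at most one run.  Its automorphism group is reductive if and only if $X(\bi)\isom(\PP^1)^d$.
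\end{corollary}

\begin{proof}
A maximal torus of $\Aut^\circ(X)$ has dimension $s+r$, and this equals $d$ exactly when $b$ is identically zero.  If all the $c_k$ vanish, then $X\isom(\PP^1)^d$.  Otherwise, let $k$ be the first position with $c_k\neq0$; it is the first occurrence of its letter $i$.  The root subgroup of $\alpha_i$ acts trivially on $Y_{k-1}$ and nontrivially on $Y_k$.  So $K_{k-1}/K_k$ is a connected solvable normal subgroup of $K/K_k$ which is not a torus, and $K$ is not reductive.
\end{proof}

\begin{remark}
We do not have a closed formula for the unipotent radical, although it can be computed recursively.  Write $X=SL_2\times^{B_2}W$, as in the proof of Proposition~\ref{p.cartan}.  Every vector field on $\PP^1$ lifts to $X$ through the action of $SL_2$, so
\[
  H^0(X,T_X)=\mathfrak{sl}_2\ltimes H^0\big(\PP^1,\,SL_2\times^{B_2}H^0(W,T_W)\big).
\]
For reduced words in simply laced semisimple groups, $\Aut^\circ(X)$ is a quotient of a parabolic subgroup of $G$ \cite{ckp}.  It would be interesting to have a similarly direct description in general.
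\end{remark}

\end{document}
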